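\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\ii}{\mathrm i}
\setlist{topsep=4pt,itemsep=2pt,parsep=0pt}
\title{A Short Proof of the Real-Rootedness of\\ Zigzag Eulerian Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Petersen and Zhuang conjectured that the zigzag Eulerian polynomials are
real-rooted. Alexandersson and Torres proved this independently, and showed
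that the zeros are simple. We give a short, self-contained proof. It follows
Alexandersson's outline, which confines the complex zeros of the order
polynomial to a disk and then passes to the numerator through a differential
operator. We reduce each step to one formula: a residue computation gives the
disk, and a sum-of-squares identity carries out the passage. All sizes
$n\ge3$ are treated together, without tables, finite checks, or inequalities
for low-degree base cases.
\end{abstract}

\tableofcontents

\section*{Statement on the use of AI}
This paper was written by an AI system. No step relies on a computer
calculation.

\section{Results and outline of the proof}

The zigzag Eulerian polynomials encode the order polynomial of the fence
poset, or equivalently the lattice points in the dilates of its order and
chain polytopes \cite{Stanley}. Their coefficients were understood before
their zeros. Unimodality was proved by Chen and Zhang \cite{CZ}, and again by
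Coons and Sullivant \cite{CS}. Petersen and Zhuang then established
$\gamma$-nonnegativity and conjectured real-rootedness and log-concavity
\cite[Conjecture~6.1(a),(b)]{PZ}.

For $n,M\ge1$, let $\Omega_n(M)$ be the number of words
$y_1\le y_2\ge y_3\le\cdots$ of length $n$ with letters in $\{1,\dots,M\}$.
Define $h_n$ and the zigzag Eulerian polynomial $Z_n$ by
\begin{equation}\label{eq:def}
 \sum_{M\ge1}\Omega_n(M)\,t^{M-1}=\frac{h_n(t)}{(1-t)^{n+1}},
 \qquad Z_n(t)=t\,h_n(t).
\end{equation}
We prove the following two statements.

\begin{theorem}[Simple negative zeros]\label{thm:main}
For $n\ge3$, the polynomial $h_n$ has degree $n-2$ and has $n-2$ distinct
negative zeros. Hence all zeros of $Z_n$ are real and simple, and all but the
zero at the origin are negative. Also $Z_1(t)=Z_2(t)=t$.
\end{theorem}

\begin{corollary}[Strict log-concavity]\label{cor:lc}
Let $n\ge2$, $m=n-2$, and $h_n(t)=\sum_{j=0}^m\mathsf h_jt^j$. Every
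$\mathsf h_j$ is positive, and for $0<j<m$,
\[
 \mathsf h_j^2\ge\frac{(j+1)(m-j+1)}{j(m-j)}\,\mathsf h_{j-1}\mathsf h_{j+1}
 >\mathsf h_{j-1}\mathsf h_{j+1}.
\]
\end{corollary}

Theorem~\ref{thm:main} is due to Alexandersson \cite[Theorem~7.1]{Alex} and,
independently, Torres \cite[Theorem~1.1]{Torres}. The remaining part~(c) of
the conjecture has since been proved by Shi and Wang \cite{SW}.

\subsection{The proof in three steps}

\begin{enumerate}[label=(\roman*)]
\item \emph{The centered polynomial} (Section~\ref{sec:centered}). We write
$\Omega_n(M)=\binom{M+1}{2}Q_n(2M+1)$. After a M\"obius change of variable,
$h_n$ becomes $Q_n(L)1$, where $L$ is a first-order differential operator.
\item \emph{The disk} (Section~\ref{sec:disk}). One pole dominates a contour
integral for $Q_n(c)$ whenever $|c|\ge2$. So the zeros of $Q_n$ lie in
$|c|<2$.
\item \emph{The factors} (Sections~\ref{sec:factors}
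and~\ref{sec:assembly}). Taken in a suitable order, each real linear factor
of $Q_n(L)$ adds one zero in $(-1,1)$, and each quadratic factor adds two.
\end{enumerate}

\subsection{Earlier work behind the method}

Torres estimates $h_n$ directly on the negative axis. This requires one
method for the extreme zeros, another for the central ones, and exact
arithmetic certificates. Cao and Fu use a similar division for crown posets
\cite{CF}.

The closest earlier work is \cite[Section~7]{Alex}, which avoids that
division. The three-step outline above is Alexandersson's. So are the
polynomial $Q_n$, the transform $Q\mapsto Q(L)1$ (up to normalization), and
the idea of inserting real factors and conjugate pairs one at a time. He
identifies the centered polynomial through finite factor identities, proves
his transfer lemma in degree at least three by interlacing and polynomial
inequalities, and treats $n\le4$ separately.

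We claim neither a new strategy nor priority for individual estimates. What
this paper offers is a shorter way through that outline.
\begin{itemize}
\item The generating function is checked directly from a linear recursion.
\item The disk comes from one residue and one circle, for every $n\ge3$.
\item Every conjugate pair is handled by the single identity
\eqref{eq:squares}. The identity also applies to the first pair, provided
that pair has modulus below $\sqrt3$, and the product of the zeros supplies
such a pair when one is needed. No base case in degree three or four has to
be analyzed.
\end{itemize}

Several ingredients are standard or already known. The closed form
\eqref{eq:closed} and the coefficient integral used in Section~\ref{sec:disk}
appear in \cite[Section~5.3]{Torres}, where they are derived from
\cite[Theorem~3.15]{PZ}. The underlying trigonometric spectrum is studied in
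\cite{XZ}. Isolating the nearest pole is the usual method for meromorphic
generating functions \cite[Chapter~IV]{FS}. Lemma~\ref{lem:linear} is the
classical interlacing argument for Eulerian polynomials, and
\eqref{eq:squares} is a weighted form of Laguerre's identity
$-(p'/p)'=\sum(v-r_i)^{-2}$. The proof of Theorem~\ref{thm:main} uses no
result from these papers. It takes for granted only the residue theorem and
Euler's products for the sine and cosine.

\subsection{Notation}

Our $n$ is the index $\widetilde D$ of \cite{Torres}. The variable $c=2M+1$
is the centered alphabet size, and $v=(1+t)/(1-t)$. We write $[z^n]$ for the
coefficient of $z^n$.

\section{Alternating words and the centered polynomial}\label{sec:centered}

We first count words of all lengths over a fixed alphabet. The answer depends
on $M$ only through $c=2M+1$, and multiplication by $c$ then becomes a
differential operator.

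\subsection{The recursion in the first letter}

Put
\[
 A(w)=\sec w+\tan w=\tan\Bigl(\frac\pi4+\frac w2\Bigr)=\sum_{k\ge0}A_kw^k.
\]
Every $A_k$ is positive, since $A(0)=1$ and $2A'=1+A^2$. For $n\ge2$ define
\begin{equation}\label{eq:P}
 P_n(c)=[z^n]\,\sqrt{1-z^2}\,A(c\arcsin z).
\end{equation}
The series $\sqrt{1-z^2}\,(\arcsin z)^k$ begins with $z^k$ and has the parity
of $k$. Hence $P_n$ is a real polynomial of degree $n$, with leading
coefficient $A_n$ and with the parity of $n$. At $c=1$ the function in
\eqref{eq:P} equals $1+z$, so $P_n(1)=0$, and $P_n(-1)=0$ by parity. We may
therefore write
\begin{equation}\label{eq:Q}
 P_n(c)=2^{n-3}(c^2-1)\,Q_n(c),
\end{equation}
where $Q_n$ is a real even or odd polynomial of degree $n-2$.

\begin{proposition}[Centered order polynomial]\label{prop:count}
For $n\ge2$ and $M\ge1$,
\[
 \Omega_n(M)=2^{-n}P_n(2M+1)=\binom{M+1}{2}Q_n(2M+1).
\]
\end{proposition}

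\begin{proof}
Set $g_i=y_i-1$ for odd $i$ and $g_i=M-y_i$ for even $i$. Alternating words
become sequences in $\{0,\dots,M-1\}$ with $g_i+g_{i+1}<M$. Give a sequence
of length $n$ the weight $(2z)^n$. For $0\le k\le M$, let $F_k(z)$ be the
total weight of the sequences that are empty or have $g_1<k$. Deleting a
first entry equal to $k$ gives
\[
 F_0=1,\qquad F_{k+1}-F_k=2z\,F_{M-k}\quad(0\le k<M).
\]
These equations determine the power series $F_k$, one degree at a time.

Let $z=\sin u$ with $u$ near $0$, and let $c=2M+1$ and $\alpha=\pi/4+cu/2$.
Then $F_k=\cos(\alpha-2ku)/\cos\alpha$ is the solution. Indeed,
\[
 \cos\bigl(\alpha-2(k+1)u\bigr)-\cos(\alpha-2ku)
 =2\sin u\,\sin\bigl(\alpha-(2k+1)u\bigr),
\]
and the angles $\alpha-(2k+1)u$ and $\alpha-2(M-k)u$ add up to $\pi/2$. Since
$\alpha-2Mu=\pi/2-(\alpha-u)$, we obtain
\begin{equation}\label{eq:closed}
 1+\sum_{n\ge1}\Omega_n(M)(2z)^n=F_M=\frac{\sin(\alpha-u)}{\cos\alpha}
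 =\cos u\,A(cu)-z.
\end{equation}
Now compare coefficients of $z^n$, and use $c^2-1=8\binom{M+1}2$.
\end{proof}

\subsection{From the centered polynomial to the numerator}

Define a linear operator on polynomials in $v$ by
\[
 Lp=(v^2-1)\,p'+3v\,p.
\]
It raises the degree by exactly one, and $(Lp)(\pm1)=\pm3\,p(\pm1)$.

\begin{proposition}[The numerator as a transform]\label{prop:transform}
For $n\ge2$, put $p_n=Q_n(L)1$. Then
\[
 h_n(t)=(1-t)^{n-2}\,p_n\Bigl(\frac{1+t}{1-t}\Bigr).
\]
\end{proposition}

\begin{proof}
The operator $\Theta=2t\,\frac{d}{dt}+3$ multiplies $t^{M-1}$ by $2M+1$, and
$\sum_{M\ge1}\binom{M+1}2t^{M-1}=(1-t)^{-3}$. By
Proposition~\ref{prop:count}, the series in \eqref{eq:def} equals
$Q_n(\Theta)(1-t)^{-3}$. With $v=(1+t)/(1-t)$ we have
$2t\,\frac{dv}{dt}=v^2-1$ and $\Theta(1-t)^{-3}=3v(1-t)^{-3}$. Thus, for
every polynomial $p$,
\[
 \Theta\bigl[(1-t)^{-3}p(v)\bigr]=(1-t)^{-3}(Lp)(v).
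\]
The series is therefore $(1-t)^{-3}p_n(v)$.
\end{proof}

\begin{example}
For $n=4$ we have $Q_4=(5c^2+3)/48$ and $L^21=12v^2-3$. Hence
$p_4=(5v^2-1)/4$ and $h_4=1+3t+t^2$. The zeros of $p_4$ are real, although
those of $Q_4$ are not.
\end{example}

\section{One pole and the disk of zeros}\label{sec:disk}

Throughout this section $n\ge3$ and
\[
 \phi(u)=\frac{\cos^2u}{\sin^{n+1}u}.
\]
We compare a residue at $w=\pi/2$ with an integral over $|w|=\pi$. The next
lemma bounds the two factors of the integrand.

\begin{lemma}[Bounds on circles]\label{lem:circles}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $|w|=\pi$, then $|A(w)|\le\sqrt2$.
\item If $0<|u_1|\le\pi/4$ and $|u_2|=2|u_1|$, then $\phi(u_1)\ne0$ and
$|\phi(u_2)|\le\frac49|\phi(u_1)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $w=x+\ii y$ we have
\[
 |A(w)|^2=\frac{\cosh y+\sin x}{\cosh y-\sin x},
\]
so it suffices to show $3\sin x\le\cosh y$. This is clear if $x\le0$ or
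$y^2\ge4$. Otherwise $x>1$, so $\sin x\le\pi-x=y^2/(\pi+x)\le y^2/4$, while
$\cosh y\ge1+y^2/2\ge3y^2/4$.

(b) Euler's product $u/\sin u=\prod_{k\ge1}(1-u^2/(k\pi)^2)^{-1}$ shows that
\[
 \frac1{\sin u}=\frac1u+\sum_{k\ge1}b_ku^{2k-1},\qquad b_k\ge0,
 \quad 0<|u|<\pi.
\]
In particular $|\sin u|\ge\sin|u|$ in this range. Put $r=|u_1|$. On
$[0,\pi/4]$ the function $\sinh r$ is convex, $\sin2r$ is concave, and
$\sinh(\pi/4)<1$. Hence
\[
 |\sin u_1|\le\sinh r\le\sin2r\le|\sin u_2|.
\]
Differentiating the same series gives
\[
 \kappa(u):=\frac{u^2\cos u}{\sin^2u}=1-\sum_{k\ge1}(2k-1)b_ku^{2k}.
\]
The last sum equals $1$ at $u=\pi/2$, so $|\kappa(u)-1|\le(2|u|/\pi)^2$ for
$|u|\le\pi/2$. Thus $|\kappa(u_1)|\ge3/4$ and $|\kappa(u_2)|\le2$. Since
$\phi(u)=\kappa(u)^2u^{-4}(\sin u)^{3-n}$, we get $\phi(u_1)\ne0$ and
\[
 \Bigl|\frac{\phi(u_2)}{\phi(u_1)}\Bigr|
 \le\Bigl(\frac{2}{3/4}\Bigr)^2\cdot\frac1{16}=\frac49.\qedhere
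\]
\end{proof}

\begin{proposition}[Location of the zeros]\label{prop:disk}
For $n\ge3$, every zero of $Q_n$ lies in $|c|<2$, and at least one lies in
$|c|<\sqrt3$.
\end{proposition}

\begin{proof}
Let $c$ be complex with $|c|\ge2$. Substituting $z=\sin(w/c)$ in Cauchy's
formula for the coefficient \eqref{eq:P} gives
\[
 c\,P_n(c)=\Res_{w=0}\ \phi(w/c)A(w).
\]
In $|w|\le\pi$, the only other pole of $\phi(w/c)A(w)$ is $w=\pi/2$, where
$A$ has a simple pole with residue $-2$. Therefore, with $u_1=\pi/(2c)$,
\begin{equation}\label{eq:residue}
 c\,P_n(c)=2\phi(u_1)+\frac1{2\pi\ii}\oint_{|w|=\pi}\phi(w/c)A(w)\,dw.
\end{equation}
By Lemma~\ref{lem:circles}, $\phi(u_1)\ne0$ and the last term has modulus at
most $\frac49\sqrt2\,\pi\,|\phi(u_1)|$. This is less than $2|\phi(u_1)|$
because $8\pi^2<81$. Hence $P_n(c)\ne0$.

If $n$ is odd, then $Q_n(0)=0$. Suppose that $n\ge4$ is even. Then
$|P_n(0)|=\bigl|\binom{1/2}{n/2}\bigr|\le1/8$. The leading coefficient of
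$P_n$ is $A_n=[w^n]\sec w$. It is at least $(2/\pi)^n$, because every factor
of
\[
 \sec w=\prod_{k\text{ odd},\ k\ge1}\Bigl(1-\frac{4w^2}{k^2\pi^2}\Bigr)^{-1}
\]
has constant term $1$ and nonnegative Taylor coefficients. By \eqref{eq:Q},
the product of the $n-2$ zeros of $Q_n$ has modulus
$|P_n(0)|/A_n\le\frac18(\pi/2)^n<(\sqrt3)^{n-2}$. So one of them has modulus
less than $\sqrt3$.
\end{proof}

\section{Linear factors and conjugate pairs}\label{sec:factors}

It remains to see how the factors of $Q_n(L)$ act on zeros. Call a nonzero
real polynomial \emph{admissible} if all its complex zeros are simple and lie
in $(-1,1)$. Nonzero constants are admissible. In this section $p$ is
admissible of degree $m\ge0$, with zeros $r_1<\dots<r_m$. For real $a$ we put
\[
 \psi(v)=\frac{(L-a)p}{p}=(v^2-1)\sum_{i=1}^m\frac1{v-r_i}+3v-a.
\]

\begin{lemma}[A linear factor]\label{lem:linear}
If $-3<a<3$, then $(L-a)p$ is admissible, and its zeros $v_0,\dots,v_m$
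satisfy
\[
 -1<v_0<r_1<v_1<\dots<r_m<v_m<1.
\]
\end{lemma}

\begin{proof}
The points $r_i$ cut $(-1,1)$ into $m+1$ intervals. On each of them, $\psi$
is negative near the left end and positive near the right end: we have
$\psi(-1)<0<\psi(1)$, and $\psi$ tends to $+\infty$ just left of $r_i$ and to
$-\infty$ just right of it. This gives $m+1$ zeros of a polynomial of degree
$m+1$.
\end{proof}

For a conjugate pair, these points $v_j$ serve as test points.

\begin{lemma}[A conjugate pair]\label{lem:pair}
Let $\zeta=a+\ii b$ with $a,b$ real and $|\zeta|<2$. Then
$f=(L-\zeta)(L-\bar\zeta)p$ is admissible in each of the following cases:
\[
 \textup{(i)}\ \ |\zeta|<\sqrt3;\qquad
 \textup{(ii)}\ \ m\ge2;\qquad
 \textup{(iii)}\ \ p(v)=3v.
\]
\end{lemma}

\begin{proof}
We have $f=(L-a)(\psi p)+b^2p$. Let $v$ be one of the points $v_j$ of
Lemma~\ref{lem:linear}. Since $\psi(v)=0$, we get
$f(v)/p(v)=b^2+(v^2-1)\psi'(v)$. Differentiate $\psi$, and use $\psi(v)=0$
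again in the form $(v^2-1)\sum(v-r_i)^{-1}=a-3v$. This gives
\[
 (v^2-1)\psi'(v)=2v(a-3v)+3(v^2-1)-S,
 \qquad S=\sum_{i=1}^m\Bigl(\frac{1-v^2}{v-r_i}\Bigr)^2,
\]
and therefore
\begin{equation}\label{eq:squares}
 \frac{f(v)}{p(v)}=|\zeta|^2-3-(v-a)^2-2v^2-S.
\end{equation}

The right side is negative in case (i). In the other two cases it suffices to
show $2v^2+S\ge1$. In case (ii), the bound $|v-r_i|\le1+|v|$ gives
\[
 2v^2+S\ge2v^2+2(1-|v|)^2\ge1.
\]
In case (iii), $2v^2+S=3v^2+v^{-2}-2\ge2\sqrt3-2>1$.

So $f$ and $p$ have opposite signs at $v_0,\dots,v_m$. They have the same
sign at $\pm1$, because $f(\pm1)=|{\pm3}-\zeta|^2\,p(\pm1)$. Now $p$
alternates in sign along $v_0,\dots,v_m$ and has no zero in $[-1,v_0]$ or
$[v_m,1]$. Hence $f$ alternates in sign along the $m+3$ points
$-1,v_0,\dots,v_m,1$. Its degree is $m+2$, so it is admissible.
\end{proof}

\section{Ordering the factors and exhausting the degree}\label{sec:assembly}

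The factors of $Q(L)$ commute, so we may choose the order in which they act.

\begin{proposition}[Disk criterion]\label{prop:criterion}
Let $Q$ be a real even or odd polynomial. Suppose that all its zeros lie in
$|c|<2$ and that at least one lies in $|c|<\sqrt3$. Then $Q(L)1$ is
admissible.
\end{proposition}

\begin{proof}
Let $k$ be the number of real zeros of $Q$, counted with multiplicity. Apply
the corresponding factors $L-a$ to the constant $1$. By
Lemma~\ref{lem:linear}, the result $p$ is admissible of degree $k$.

If $Q$ has nonreal zeros, Lemma~\ref{lem:pair} lets us apply a first
conjugate pair. For $k\ge2$, use case (ii). For $k=1$, the real zero is $0$
by symmetry, so $p=L1=3v$ and case (iii) applies. For $k=0$, choose a pair in
$|c|<\sqrt3$ and use case (i). The degree is now at least two, so case (ii)
covers every remaining pair.
\end{proof}

\subsection{The main theorem and the coefficients}

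\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\Omega_1(M)=M$ and $\Omega_2(M)=\binom{M+1}2$, we have $h_1=h_2=1$.
Let $n\ge3$. By Propositions~\ref{prop:disk} and~\ref{prop:criterion},
$p_n=C\prod_{j=1}^{n-2}(v-r_j)$ with $C\ne0$ and with distinct
$r_j\in(-1,1)$. Proposition~\ref{prop:transform} gives
\[
 h_n(t)=C\prod_{j=1}^{n-2}\bigl((1-r_j)+(1+r_j)t\bigr).
\]
This polynomial has degree $n-2$, and its zeros $-(1-r_j)/(1+r_j)$ are
distinct and negative. The factor $t$ in $Z_n$ adds a simple zero at the
origin.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lc}]
The zeros of $h_n$ are negative and $h_n(0)=\Omega_n(1)=1$, so all its
coefficients are positive. Newton's inequalities \cite[Lemma~1.1]{Branden}
state that $\mathsf h_j/\binom mj$ is a log-concave sequence whenever
$\sum_{j=0}^m\mathsf h_jt^j$ is real-rooted. This is the first inequality.
The second holds because $(j+1)(m-j+1)>j(m-j)$.
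\end{proof}

\subsection{What each step contributes}

The fence enters only through Propositions~\ref{prop:count}
and~\ref{prop:disk}. The rest applies to any sequence
$\binom{M+1}2Q(2M+1)$ for which $Q$ satisfies the hypotheses of
Proposition~\ref{prop:criterion}. The requirement of one zero in $|c|<\sqrt3$
cannot be dropped there, since $(L^2+3)1=12v^2$ has a double zero.

\end{document}
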